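# A bijective proof of the quadrangulation relation in every genus, and a refinement of its extension to hypermaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson and Visentin used characters to relate maps with even face degrees to bipartite maps with marked vertices. Fang extended their relation to $m$-hypermaps and $m$-constellations. We prove the Jackson–Visentin relation bijectively, in every genus and for all face degrees. The bijection acts on maps with numbered edges, runs in polynomial time and preserves statistics of every initial submap. We then prove the corresponding refined identity algebraically for every $m$. It strengthens Fang's theorem by allowing any hyperedge degrees divisible by $m$ and by controlling the number of hyperedges at a distinguished vertex.

## 1. Introduction

### 1.1 Known results

All surfaces are oriented. For a partition $\mu$, let $E^{(g)}_\mu$ count rooted maps of genus $g$ with face degrees $2\mu_1,2\mu_2,\dots$. Let $B^{(h,k)}_\mu$ count rooted bipartite maps of genus $h$ with these face degrees, a white root vertex and $k$ marked black vertices. Jackson and Visentin [7, 8] proved

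$$E^{(g)}_\mu=\sum_{i=0}^g 4^{g-i}B^{(g-i,2i)}_\mu. \tag{1}$$

The case $\mu=(2,\dots,2)$ is the *quadrangulation relation*. Finding a natural bijection for it is known as the Quadrangulation Conjecture.

Brown and Jackson [2] found a bijection that preserves the number of faces but not, in general, the genus parameter. To my knowledge, the best result respecting the genus is that of Bettinelli and Korkotashvili [1]. They prove (1) bijectively for genus one and one face, along with a variant for covered maps of genus one. They leave open general maps of genus one and one-face maps of higher genus.

Fang [3] extended (1) as follows. A *hypermap* is a pair $(\sigma,\tau)$ of permutations of a set of $N$ *tips*. Its vertices, hyperedges and faces are the cycles of $\sigma$, $\tau$ and $\tau\sigma$ (apply $\sigma$ first), and degrees are cycle lengths. It is connected if $\langle\sigma,\tau\rangle$ is transitive. If it is connected, with $V$ vertices, $n$ hyperedges and $F$ faces, its genus is given by $V+n+F-N=2-2g$.

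Fix $m\ge2$. A *constellation* is a hypermap whose tips are coloured $0,\dots,m-1$ so that $\sigma$ preserves colours and $\tau$ adds $1$ modulo $m$. Rooted objects are connected, have a distinguished tip (of colour $0$ for constellations), and are counted up to isomorphism.

Let $H^{(g)}_{\mu,\nu}$ count rooted hypermaps of genus $g$ with face degrees $m\mu$ and hyperedge degrees $m\nu$. For $\mathbf k=(k_1,\dots,k_{m-1})$, let $C^{(h,\mathbf k)}_{\mu,\nu}$ count rooted constellations of genus $h$ with these degrees and with $k_r$ marked vertices of colour $r$. Put

$$\delta_{r,j}=\begin{cases}r&\text{if }r\le j,\\ r-m&\text{if }r>j,\end{cases}\qquad\qquad \gamma_{\mathbf k}=\frac1m\sum_{j=0}^{m-1}\prod_{r=1}^{m-1}\delta_{r,j}^{\,k_r}.$$

After extracting coefficients, Fang's main theorem says that, for $\nu=(1,\dots,1)$,

$$H^{(g)}_{\mu,\nu}=\sum_{i=0}^g m^{2g-2i}\sum_{|\mathbf k|=2i}\gamma_{\mathbf k}\,C^{(g-i,\mathbf k)}_{\mu,\nu}. \tag{2}$$

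He also folds the sum over $j$ by a colour symmetry, proves that the resulting coefficients are positive integers, and raises the question of a bijection. For $m=2$ his relation is (1).

### 1.2 New results

A *numbered map* is a map whose edges are directed and numbered $1,\dots,n$. It may be disconnected but has no isolated vertices. Write $M_t$ for the submap formed by the edges $1,\dots,t$. The *birth time* of a vertex is the least number of an incident edge.

A *signed map* is a numbered bipartite map, with edges directed from white to black, that has a sign $\pm$ in every corner. The sign of a vertex or face is the product of the signs of its corners. We require all white vertices to be positive, and call the negative black vertices *marked*. When deleting edges merges corners, their signs are multiplied. Thus each submap $B_t$ of a signed map $B$ is a signed map, and vertices keep their signs.

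A face of an unsigned map is *ordinary* if its degree is even. A face of a signed map is *ordinary* if it is positive. All other faces are *special*. Let $\mathcal E_n$ and $\mathcal B_n$ be the sets of connected numbered maps and connected signed maps, respectively, with $n$ edges and only ordinary faces.

**Theorem 1.** There is an explicit bijection $\Phi:\mathcal E_n\to\mathcal B_n$, computable in both directions in time polynomial in $n$, with the following properties. Let $B=\Phi(M)$.

1. For every $t$, the ordinary faces of $M_t$ and of $B_t$ have the same multiset of degrees. In particular, $M$ and $B$ have the same face degrees.
2. The vertices of $M$ and the unmarked vertices of $B$ have the same multiset of birth times.
3. $B$ has an even number $2i$ of marked vertices, and $g(M)=g(B)+i$.
4. If $M$ is bipartite with all edges directed from white to black, then $B$ is $M$ with all signs $+$.

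Section 5 deduces (1). The factor $4^{g-i}$ comes from the choice of signs.

For the second result, append $[d]$ to $H$ or $C$ to count the same objects with a distinguished unmarked vertex that meets exactly $d$ distinct hyperedges.

**Theorem 2.** For all $m\ge2$, all $g$, and all partitions $\mu,\nu$ of the same size, identity (2) holds. Moreover, for every $d\ge1$,

$$H^{(g)}_{\mu,\nu}[d]=\sum_{i=0}^g m^{2g-2i}\sum_{|\mathbf k|=2i}\gamma_{\mathbf k}\,C^{(g-i,\mathbf k)}_{\mu,\nu}[d]. \tag{3}$$

All the coefficients $\gamma_{\mathbf k}$ that occur are positive integers.

Theorem 2 follows from the finer Theorem 8, which extends the enumerative content of properties 1–3 to every $m$.

**Scope.** The polynomial time bound concerns numbered maps. Section 5 also gives a bijection between unnumbered rooted objects, but it uses a general cancellation procedure for which I claim no such bound. For $m\ge3$ the proof is algebraic, and a bijection remains open.

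**Method.** We build maps one edge at a time, as in the operator description of Morozov and Shakirov [12]. The special faces that appear along the way form cycles and paths in time, which we call strands. The bijection changes only the strands. It is assembled from a local rule realising a commutation relation, in the spirit of Fomin [6].

## 2. Encoding maps

We regard a vertex born at time $t$ as being present just before step $t$, as an isolated vertex bounding a *fresh* face of degree $0$. This face is special exactly when the vertex is marked. A face of degree $a>0$ has *slots* $1,\dots,a$, and a fresh face has one slot.

A *code* is a sequence of $n$ steps acting on a collection of abstract faces, initially empty. Each face has a degree and is ordinary or special. There are two kinds of step.

- A **split** consumes one face, of degree $a$, with a chosen slot. It produces an ordered pair of faces of degrees $b,c\ge1$ with $b+c=a+2$.
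- A **merge** consumes an ordered pair of distinct faces, of degrees $a$ and $b$, with a chosen slot in each. It produces one face of degree $a+b+2$.

A consumed face is either fresh or is removed from the collection. Each step involves three faces, and we require that zero or two of them be special.

In an *A-code*, a face is special exactly when its degree is odd. In a *B-code*, all degrees are even, and a fresh face may be special only if it is the second face of a merge.

**Lemma 3.** Numbered maps are in bijection with A-codes, and signed maps with B-codes. The collection after step $t$ is the set of faces of the submap at time $t$.

*Proof.* Order half-edges by edge number, with the tail before the head. Name each corner after the half-edge preceding it counterclockwise. In a face of degree $a>0$, number the corners $1,\dots,a$ along the boundary, starting from the least name.

Consider adding edge $t$ to an unsigned map. If its ends lie in different faces, these merge. The order and the slots record the corners of the tail and the head.

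If its ends lie in one face of degree $a$, this face splits into the faces to the left and right of the edge. The slot records the corner of the tail. There are then $a+1$ positions for the head, and they give the left degrees $1,\dots,a+1$ once each. This proves the first claim.

In a signed map, corners alternate in colour along a face. Group them into pairs $\{1,2\},\{3,4\},\dots$. To attach a tail at slot $s$, use the white corner of the pair containing $s$. To attach a head, use the black one. That corner is cut into two corners, whose signs must multiply to the old sign. Give the first of them, counterclockwise, the sign $+$ if the corner used is $s$, and $-$ otherwise. Slots thus correspond bijectively to the signed ways of attaching a given end. At a new vertex, the only corner carries the sign of the vertex, which must be $+$ at the tail.

In a merge, the new face has the product of the two old signs, as a code requires. In a split, attach the tail according to the slot. The $a/2$ black corners available for the head give the left degrees $2,4,\dots,a$ once each. The two halves of the head corner lie in different faces. So the two ways of signing them give the two pairs of face signs whose product is the old sign. These are exactly the splits allowed in a B-code. ∎

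Join two steps when one consumes a face produced by the other. A face produced at step $t$ lies in the component of edge $t$. By induction on $n$, the components of this *step graph* therefore correspond to those of the map.

Call a code *complete* if no special face remains at the end. Then $\mathcal E_n$ and $\mathcal B_n$ correspond to the complete A-codes and B-codes with connected step graph.

## 3. Skeletons and strands

A step involving two special faces is a *special step*. Its *charge* is the total degree of the special faces it produces minus that of the special faces it consumes. If its ordinary face has degree $c$, there are four cases.

| Case | Step | Ordinary face | Special faces | Charge |
|---|---|---|---|---|
| I | split | consumed | two produced | $c+2>0$ |
| II | merge | consumed | one consumed, one produced | $c+2>0$ |
| III | split | produced | one consumed, one produced | $2-c\le0$ |
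| IV | merge | produced | two consumed | $2-c\le0$ |

Each step contains an ordered pair of faces. We record its order as an order on the two special faces. In cases I and IV it already is one. In cases II and III, the special face outside the pair takes the position of the ordinary face.

Let $\mathbf q=(q_1,\dots,q_r)$, with $r\ge2$, be a sequence of even integers with sum zero. A *strand* with charges $\mathbf q$ is a cycle or a path through all the *nodes* $1,\dots,r$, visited in any order. A cycle of length two is allowed. We call its edges *links* and think of the node numbers as times. It carries the following data.

- Each link has a positive integer weight $a$ and a slot in $\{1,\dots,a\}$.
- At each node of degree two, the two links are ordered.

We require that, at node $i$, the total weight of links to later nodes minus that of links to earlier nodes be $q_i$. Parallel links have no names of their own.

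An *A-strand* is a cycle with odd weights. A *B-strand* is a cycle or a path with even weights. Denote the corresponding sets by $S^A(\mathbf q)$ and $S^B(\mathbf q)$.

In a complete code, each non-fresh special face links the step producing it to the step consuming it. Give this link the degree of the face as its weight, together with the slot at which the face is consumed. A special step has two links unless it consumes a fresh special face. In that case it has one link, and the order of its faces is forced. So the special steps fall into A-strands in an A-code, and into B-strands in a B-code.

The *skeleton* of a complete code records:

- every non-special step in full;
- for each special step consuming an ordinary face, that face (possibly fresh) and its slot;
- for each special step producing an ordinary face, its degree, the face being named by that step alone;
- the partition of the special steps into the node sets of the strands, called *blocks*.

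The skeleton determines all the charges.

**Lemma 4.** Fix the skeleton of a complete code of either kind, and let $X\in\{A,B\}$. Complete $X$-codes with this skeleton are in bijection with the choices of one $X$-strand on each block, with the prescribed charges.

*Proof.* We invert the construction above. Make each link a special face, produced at its earlier node and consumed at its later node. At a node of degree one, add a consumed fresh special face in second position.

A node of positive charge has a link to a later node, so it fits exactly one of cases I and II. A node of nonpositive charge has a link to an earlier node, so it fits exactly one of cases III and IV. A node of degree one fits II or IV, and so it is a merge, as required.

The order of the special faces recovers the order of the pair. The charge condition is the degree condition for the step. Ordinary faces have even degrees in both kinds of code, and the skeleton specifies when each is produced and consumed. We therefore obtain a unique complete $X$-code with the given skeleton and strands. ∎

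## 4. The bijection

Write $[p]=\{1,\dots,p\}$. Write $(a,b]$ for the set of integers $z$ with $a<z\le b$, which is empty if $b\le a$.

**Lemma 5 (exchange).** Let $S$ be $S^A$ or $S^B$. For a charge sequence of length at least three with consecutive entries $l>0$ and $-k\le0$, there is an explicit bijection

$$S(\dots,l,-k,\dots)\;\longrightarrow\; S(\dots,-k,l,\dots)\ \sqcup\ \Big(\{\pm\}\times[k+l]\times S(\dots,l-k,\dots)\Big).$$

*Proof.* Let $u$ and $v$ be the nodes of charges $l$ and $-k$. If they are not linked, exchange their times. This matches the strands in which $u,v$ are not linked for the two time orders.

Now take a strand, with either time order, in which $u$ and $v$ are linked. Since there are at least three nodes, there is exactly one link $e$ between them, and at most one of them is an end of a path. Define a direction of travel along the strand and a sign $\epsilon$ as follows.

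- If both nodes have degree two, travel so as to enter $u$ by its first link. Let $\epsilon$ record whether $v$ is entered by its first link.
- If one node is an end, start from it. Let $\epsilon$ record whether the other is entered by its first link.

Contract $e$ to a node $w$ of charge $l-k$. If $w$ has degree two, put its entering link first. This gives a strand $Z\in S(\dots,l-k,\dots)$, which determines the direction of travel.

Define the *flow* along a link to be its weight if it is travelled forwards in time, and minus its weight otherwise. The charge condition says that the flow increases by the charge at each node. Let $f$ be the flow entering $w$, with $f=0$ if $w$ is an end.

Fix $(Z,\epsilon)$. To undo the contraction we must choose the time order of $u,v$, which of them is visited first, and the slot of $e$. The flow along $e$ is $f+l$ if $u$ is visited first, and $f-k$ otherwise. It has the correct parity. The only constraint is that it be nonzero with the sign dictated by the time order. Hence the available slots can be identified, in increasing order, with these intervals:

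| | $u$ visited first | $v$ visited first |
|---|---|---|
| $u$ earlier than $v$ | $(-l,f]$ | $(f,k]$ |
| $v$ earlier than $u$ | $(f,-l]$ | $(k,f]$ |

Since $-l<k$, we have

$$(-l,f]\sqcup(f,k]=(f,-l]\sqcup(k,f]\sqcup(-l,k].$$

Indeed, both sides partition $(\min(f,-l),\max(f,k)]$.

A strand in the first row is thus given by $(Z,\epsilon)$ and an integer $z$ in this set. If $z\in(-l,k]$, send it to $(\epsilon,z+l,Z)$. Otherwise send it to the strand in the second row with the same $(Z,\epsilon,z)$. This is a bijection. ∎

**Lemma 6 (two nodes).** For even $q>0$ there is an explicit bijection $S^A(q,-q)\to S^B(q,-q)$.

*Proof.* A cycle on two nodes is a tuple $(a,b;s,t;\epsilon)$ with $a+b=q$, $s\in[a]$ and $t\in[b]$. Here the weights and slots are listed in the order at the first node, and $\epsilon$ says whether the order at the second node agrees. A path is just a slot in $[q]$. For odd $a,b$, define

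$$(a,b;s,t;\epsilon)\longmapsto\begin{cases}(a+1,b-1;s,t;\epsilon)&\text{if }t<b,\\ (b+1,a-1;b+1,s;\epsilon)&\text{if }t=b,\ s<a,\\ \text{the path with slot }a&\text{if }t=b,\ s=a,\ \epsilon=+,\\ \text{the path with slot }a+1&\text{if }t=b,\ s=a,\ \epsilon=-.\end{cases}$$

The first line gives, once each, the cycles with even weights whose first slot is less than the first weight. The second gives those whose first slot equals the first weight. The last two lines give each path once. ∎

**Proof of Theorem 1.** We first define bijections $\psi_{\mathbf q}:S^A(\mathbf q)\to S^B(\mathbf q)$. We use induction on the length $r$, and then on the position of the first nonpositive charge.

If $q_1\le0$, both sets are empty. If $q_1>0$ and $r=2$, use Lemma 6. Otherwise proceed in three steps.

1. Apply Lemma 5 for A-strands to the first nonpositive charge and its predecessor.
2. Apply $\psi$ to the resulting strand, keeping the element of $\{\pm\}\times[k+l]$ if there is one. This is already defined, since either $r$ has decreased or the first nonpositive charge has moved left.
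3. Apply the inverse of Lemma 5 for B-strands.

Each step is a bijection, so $\psi_{\mathbf q}$ is one. It uses $O(r^2)$ exchanges, and no weight exceeds the sum of the original positive charges. Its inverse is the same procedure with A and B interchanged.

To compute $\Phi(M)$, take the code of $M$, keep its skeleton, apply $\psi$ to every strand, and decode. Strands are connected, so the connectivity of the step graph depends only on the skeleton. By Lemmas 3 and 4, $\Phi$ is a bijection $\mathcal E_n\to\mathcal B_n$, and both directions take polynomial time.

The skeleton records the ordinary faces present at every time, which gives property 1. It records when fresh ordinary faces are consumed, which gives property 2. Euler's formula then gives property 3. In the situation of property 4 there are no special faces, and the A-code of $M$ equals the B-code of $M$ with all signs $+$. ∎

**Example.** Take the square glued into a torus. Edge 1 is a loop and creates two faces of degree $1$, which edge 2 merges. This is a strand with charges $(2,-2)$, and Lemma 6 turns it into a path. The image is the plane tree black–white–black with both black vertices marked.

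**Remark.** On the level of counts, Lemma 5 is, up to normalisation, the Virasoro relation $[L_k,L_{-l}]=(k+l)L_{k-l}$. Lemma 6 reflects the standard fact that a twisted free boson, and an untwisted one with a suitable zero mode, both have central charge $1$ and lowest weight $1/16$. This suggested the construction, but the proofs do not use it.

## 5. Rooted maps

The *incidence graph* of a map has a node for each vertex and each face, and an edge for each corner. For a hypermap, *corner $i$* is the sector between the tips $i$ and $\sigma(i)$. It joins the vertex and the face containing $i$. The incidence graph of a connected map or hypermap is connected.

**Lemma 7.** Take a connected map or hypermap with $N$ corners, $V$ vertices and $F$ faces. Prescribe $a_v\in\mathbb Z_m$ at each vertex. Consider the labellings of corners by $\mathbb Z_m$ that have sum $a_v$ at each vertex $v$ and sum $0$ in each face. There are none unless $\sum a_v=0$. In that case, the $N-V-F+1$ labels outside any spanning tree of the incidence graph can be chosen freely and determine the others.

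*Proof.* Summing all labels by vertices and by faces shows that the condition is necessary. Given the labels outside the tree, remove leaves one at a time. The equation at each leaf determines the label of its edge. The equation at the last node follows from the others and $\sum a_v=0$. ∎

Fix $g$ and $\mu\vdash n$. Let $\mathsf E$ be the set counted by $E_\mu^{(g)}$. Let $\mathsf D$ be the set of triples consisting, for some $i$, of:

- a rooted bipartite map of genus $g-i$ with face degrees $2\mu$;
- a set of $2i$ black vertices;
- a word in $\{\pm\}^{2(g-i)}$.

Thus $|\mathsf D|$ is the right side of (1). Put $K=\mathfrak S_{n-1}\times\{\pm\}^{n-1}$.

Root each numbered map at edge 1. A fixed exploration rule gives every rooted map a reference numbering and direction of its edges, an order on its corners, and a spanning tree of its incidence graph. The part of $\mathcal E_n$ with parameters $(g,\mu)$ is thereby identified with $\mathsf E\times K$.

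For a bipartite map of genus $h$ with an even set of marks, Lemma 7 leaves $2n-(n+2-2h)+1=n-1+2h$ free signs. Put the numbering and the first $n-1$ free signs into $K$, and use the remaining $2h$ signs as the word. Theorem 1 now gives a bijection

$$\Phi:\mathsf E\times K\to\mathsf D\times K,$$

which proves (1).

One can remove $K$ by the cancellation method of Feldman and Propp [4]. Fix $*\in K$. Let $\alpha(e)$ and $\beta(d)$ be the first coordinates of $\Phi(e,*)$ and $\Phi^{-1}(d,*)$. If $\mathsf E$ is nonempty, so is the set $\mathsf E'$ of periodic points of $\beta\alpha$. The map $\alpha$ restricts to a bijection $\alpha':\mathsf E'\to\mathsf D'=\alpha(\mathsf E')$. Match these elements.

On $(\mathsf E\setminus\mathsf E')\times K$, apply $\Phi$. While the result $(d,\kappa)$ has $d\in\mathsf D'$, replace it by $\Phi(\alpha'^{-1}(d),\kappa)$. By injectivity and finiteness this terminates, and it gives a bijection onto $(\mathsf D\setminus\mathsf D')\times K$. Repeating the procedure yields a bijection $\mathsf E\to\mathsf D$.

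## 6. The refined identity for every $m$

Fix a sequence $\nu=(\nu_1,\dots,\nu_n)$ of positive integers and put $N=m|\nu|$. On $\{0,\dots,N-1\}$, let $\tau$ cycle consecutive intervals of lengths $m\nu_1,\dots,m\nu_n$. These are the hyperedges $1,\dots,n$. A hypermap is now a permutation $\sigma$. It is a constellation if it preserves residues modulo $m$, which serve as colours.

The submap $M_t$ is obtained by erasing the tips of later hyperedges from the cycles of $\sigma$. Write $b(v)$ for the birth time of a vertex and $r(v)$ for its colour.

A *labelled constellation* has an element of $\mathbb Z_m$ in each corner. Labels add when corners merge. The *holonomy* of a vertex or face is the sum of its labels, and $a_v$ denotes the holonomy of $v$. A face of a labelled constellation is ordinary if its holonomy is zero. A face of a hypermap is ordinary if $m$ divides its degree. For either kind of object put

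$$Y(M)=\prod_{t=1}^n\ \prod_{F\text{ ordinary face of }M_t}y_{t,\deg F}.$$

With $\zeta=e^{2\pi\sqrt{-1}/m}$, define

$$\omega_r(a;x)=\frac1m\sum_{j=0}^{m-1}(x+\delta_{r,j})\zeta^{ja}=\begin{cases}x&\text{if }a=0,\\ -\sum_{j=0}^{r-1}\zeta^{ja}&\text{if }a\ne0.\end{cases}\tag{4}$$

**Theorem 8.** For independent variables $x_t$ and $y_{t,k}$,

$$\sum_M Y(M)\prod_v x_{b(v)}=\sum_C Y(C)\prod_v\omega_{r(v)}(a_v;x_{b(v)}).$$

The sums run over connected hypermaps $M$ and connected labelled constellations $C$ all of whose faces are ordinary.

*Proof.* Let $\Lambda$ be the ring of symmetric functions, with power sums $p_k$ and Schur functions $s_\lambda$. Its coefficients are complex rational functions of the parameters. Represent a partition $\lambda$ by beads at the integers $\lambda_i-i$, $i\ge1$. We use two classical facts.

*Murnaghan–Nakayama rule* [11, Chapter I]. Multiplication of $s_\lambda$ by $p_k$ sums over the moves of one bead from a position $z$ to a vacant position $z+k$. The sign is $-1$ to the number of beads jumped, and the added boxes have contents $z+1,\dots,z+k$. The operator $k\,\partial/\partial p_k$ performs the reverse moves with the same signs.

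*Jucys's formula* [9]. The element $\sum_\pi u^{\operatorname{cyc}(\pi)}\pi$ of the group algebra of a symmetric group acts on the irreducible representation $\lambda$ by $\prod_{\square\in\lambda}(u+c(\square))$. Here $c$ denotes content and $\operatorname{cyc}$ counts cycles.

For $G(c)=\prod_{r=0}^{\ell-1}(u_r+c)$, define $O_Gs_\lambda=\prod_{\square\in\lambda}G(c(\square))\,s_\lambda$. Since $p_{\operatorname{type}(\pi)}=\sum_\lambda\chi^\lambda(\pi)s_\lambda$, Jucys's formula gives, for $\pi$ of cycle type $\rho$,

$$O_Gp_\rho=\sum_{\sigma_0,\dots,\sigma_{\ell-1}}\ \prod_r u_r^{\operatorname{cyc}(\sigma_r)}\;p_{\operatorname{type}(\pi\sigma_{\ell-1}\cdots\sigma_0)}.\tag{5}$$

The operator $W_k^G=O_Gp_kO_G^{-1}$ moves beads as $p_k$ does, with the extra weight $\prod_{c=z+1}^{z+k}G(c)$.

**Step 1: inserting a hyperedge.** To insert a hyperedge, distribute its tips into lists placed in old corners and into cycles forming new vertices. If the list $i_1,\dots,i_s$ is placed in corner $i$, the new face permutation sends

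$$i\mapsto\tau(i_1),\quad i_1\mapsto\tau(i_2),\quad\dots,\quad i_s\mapsto(\tau\sigma)(i).$$

So the new face permutation depends only on these choices and the old face permutation.

Record each face of degree $k$ by $p_k$ and give new vertices weight $x$. Insertion of a hyperedge of degree $k$ is then a linear operator on $\Lambda$. By (5) with $G(c)=x+c$, applied to hypermaps with arbitrary hyperedge degrees, it sends $O_Gp_\rho$ to $O_Gp_kp_\rho$ for every $\rho$. Hence it is $W_k^{x+c}$.

A constellation with hyperedge degrees $m\rho$ is a tuple of permutations $(\sigma_0,\dots,\sigma_{m-1})$, through $\sigma(mz+r)=m\sigma_r(z)+r$. On the tips of colour $0$, the permutation $(\tau\sigma)^m$ acts as $\pi\sigma_{m-1}\cdots\sigma_0$, for a fixed $\pi$ of type $\rho$. Record faces of degree $mk$ by $p_k$, and give new vertices of colour $r$ weight $u_r$. The same argument shows that insertion of a hyperedge of degree $mk$ is $W_k^G$ with $G(c)=\prod_r(u_r+c)$.

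**Step 2: labels.** Record a face of degree $mk$ and holonomy $a$ by a variable $P_{k,a}$. Give new vertices the weights (4).

Insertion of a hyperedge of degree $mk$ again defines an operator on face monomials, which we call $\widetilde W_k(x)$. To see this, note that two labellings with the same face holonomies differ by transfers of label between consecutive corners of a face. After an insertion, the last piece of one such corner and the first piece of the next are still consecutive in a face. Making the transfer there changes no holonomy of a new face or a new vertex.

We use the Fourier change of variables familiar from wreath products (see [11, Chapter I, Appendix B], and [5] for cut-and-join operators):

$$p_k^{(j)}=\frac1m\sum_{a\in\mathbb Z_m}\zeta^{ja}P_{k,a}\qquad(0\le j<m).$$

This identifies the ring of the $P_{k,a}$ with $\Lambda^{\otimes m}$.

Suppose each corner $i$ has an *index* $j(i)$. Average the quantity

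$$\zeta^{\sum_i j(i)\eta(i)}\prod_F P_{\deg F/m,\ \operatorname{hol}(F)}$$

over all labellings $\eta$. The result is zero unless the index has a constant value $j_F$ on each face $F$. In that case it is $\prod_Fp^{(j_F)}_{\deg F/m}$.

Apply $\widetilde W_k(x)$ to such a monomial, written as an average, and expand the weights of the new vertices by the sum in (4). Every corner of the enlarged constellation now has an index, inherited from an old corner or chosen at a new vertex. There are $mk$ more corners, so the sum over labels is $m^{mk}$ times an average of the same form.

For a new tip $i$, the corners on its two sides have the same index. One of them is corner $i$, and the other is followed in its face by corner $\tau(i)$. So constancy on faces forces $j(i)=j(\tau(i))$. The whole hyperedge must therefore be inserted in faces and new vertices of a single index $j$, and this is also sufficient.

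Step 1, with $u_r=(x+\delta_{r,j})/m$, now gives

$$\widetilde W_k(x)=\sum_{j=0}^{m-1}\big(W_k^{G_j}\big)^{(j)},\qquad G_j(c)=\prod_{s=j-m+1}^{j}(x+mc+s).\tag{6}$$

The superscript $(j)$ means action on tensor factor $j$. The factor $m^{mk}$ has been absorbed into $G_j$.

**Step 3: interleaving.** We use Littlewood's quotient construction [10], in the bead form used by Fang [3]. Given partitions $\lambda^0,\dots,\lambda^{m-1}$, send a bead at position $z$ of $\lambda^j$ to position $mz+j$. This gives a partition $\lambda$.

For large $L$, count the pairs of beads $-mL\le z<z'$ with $(z\bmod m)>(z'\bmod m)$, and subtract the same count for the empty partition. The result $I(\lambda)$ does not depend on $L$. Define a linear map by

$$\iota(s_{\lambda^0}\otimes\cdots\otimes s_{\lambda^{m-1}})=(-1)^{I(\lambda)}s_\lambda.$$

Moving a bead by a multiple of $m$ changes $I$, modulo $2$, by the number of beads of other residues that it jumps. Moreover,

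$$\prod_{c=z+1}^{z+k}G_j(c)=\prod_{c=mz+j+1}^{m(z+k)+j}(x+c).$$

The change of variables gives $\sum_jp_k^{(j)}=P_{k,0}$ and $\sum_j\partial/\partial p_k^{(j)}=m\,\partial/\partial P_{k,0}$. The Murnaghan–Nakayama rule and (6) therefore give the operator identities

$$\iota\,\widetilde W_k(x)=W_{mk}^{x+c}\,\iota,\qquad \iota\,P_{k,0}=p_{mk}\,\iota,\qquad \iota\,\frac{\partial}{\partial P_{k,0}}=\frac{\partial}{\partial p_{mk}}\,\iota.$$

In particular, $\iota$ intertwines $P_{k,0}\,\partial/\partial P_{k,0}$ with $p_{mk}\,\partial/\partial p_{mk}$. These operators count the ordinary faces of degree $mk$. So $\iota$ respects their joint eigenspaces, and it intertwines the substitutions

$$\widetilde R_t:P_{k,0}\mapsto y_{t,mk}P_{k,0}\qquad\text{and}\qquad R_t:p_{mk}\mapsto y_{t,mk}p_{mk},$$

which fix all other generators. Since $\iota(1)=1$,

$$\iota\Big(\widetilde R_n\widetilde W_{\nu_n}(x_n)\cdots\widetilde R_1\widetilde W_{\nu_1}(x_1)\,1\Big)=R_nW_{m\nu_n}^{x_n+c}\cdots R_1W_{m\nu_1}^{x_1+c}\,1.$$

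For $\mu\vdash|\nu|$, project onto the eigenspace in which the ordinary faces have degrees $m\mu$. There is then no room for other faces. The two components are multiples of $\prod_iP_{\mu_i,0}$ and of $p_{m\mu}$, and $\iota$ sends the first monomial to the second. Their coefficients are thus equal. Summing over $\mu$ proves the theorem without the connectivity condition.

**Step 4: connectivity.** Each unrestricted sum is a sum, over set partitions of $[n]$, of products of connected sums. For a block $t_1<\dots<t_s$, the variables at time $i$ are $x_{t_i}$ and $\prod_{t_i\le t<t_{i+1}}y_{t,k}$, where $t_{s+1}=n+1$. By induction on $n$, the terms with at least two blocks agree on the two sides. Hence so do the connected terms. ∎

## 7. Proof of Theorem 2

**Summing over labels.** In Theorem 8, set $y_{t,k}=1$ for $t<n$, and extract the terms with face degrees $m\mu$. By Lemma 7, a connected constellation of genus $h$ has $m^{n-1+2h}$ admissible labellings for each family $(a_v)$ with sum zero. Fourier inversion in (4) gives

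$$\sum_{\sum a_v=0}\ \prod_v\omega_{r(v)}(a_v;x_{b(v)})=\frac1m\sum_{j=0}^{m-1}\prod_v\big(x_{b(v)}+\delta_{r(v),j}\big).$$

Expanding the product, we obtain

$$\sum_M\prod_vx_{b(v)}=m^{n-1}\sum_C m^{2g(C)}\sum_U\gamma_{\mathbf k(U)}\prod_{v\notin U}x_{b(v)}.\tag{7}$$

Here $C$ carries no labels. The set $U$ runs over sets of vertices of nonzero colour, since $\delta_{0,j}=0$, and $\mathbf k(U)$ counts its elements by colour. By Euler's formula, the hypermaps of genus $g$ form one homogeneous part of (7). The terms of the same degree on the right are those with $2g(C)+|U|=2g$. Keep only this part.

**Passing to rooted objects.** Sum over the distinct rearrangements of $\nu$. A permutation $\sigma$ with one of its $N$ tips distinguished is the same as a rooted hypermap with numbered hyperedges and a first tip chosen in each. So each rooted hypermap with a numbering has weight $\prod_t(m\nu_t)/N$.

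For constellations, all these chosen tips have colour $0$, and the weight is $\prod_t\nu_t/(N/m)$. The ratio of the two weights is $m^{n-1}$. Hence (7) holds without the factor $m^{n-1}$ for sums over rooted objects, averaged over the $n!$ numberings of the hyperedges. Setting all $x_t=1$ gives (2).

**The distinguished vertex.** Instead, differentiate in $x_t$ before setting the variables to $1$. Under a uniform numbering, a vertex meeting exactly $d$ hyperedges has birth time $t$ with probability $\binom{n-t}{d-1}/\binom nd$. If $\Delta_d$ is the difference of the two sides of (3), we get

$$\sum_{d=1}^n\binom{n-t}{d-1}\binom nd^{-1}\Delta_d=0\qquad(1\le t\le n).$$

Taking $t=n,n-1,\dots,1$ in turn gives $\Delta_1=\dots=\Delta_n=0$. For $d>n$, both sides of (3) vanish.

**The coefficients.** The argument is a variant of Fang's. Put $e_j=\prod_r\delta_{r,j}^{k_r}$. These $m$ integers are congruent modulo $m$, so $\gamma_{\mathbf k}$ is an integer. Also $\gamma_{\mathbf 0}=1$.

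Let $|\mathbf k|>0$ be even, and let $a\le b$ be the least and greatest $r$ with $k_r>0$. Put $L=\prod_r(m-r)^{k_r}$ and $R=\prod_r r^{k_r}$. Then $e_j=L$ for $j<a$ and $e_j=R$ for $j\ge b$. These terms contribute $aL+(m-b)R$. For $a\le j<b$,

$$|e_j|\le\frac{a}{m-a}L\quad\text{if }j\le m/2,\qquad\qquad |e_j|\le\frac{m-b}{b}R\quad\text{if }j>m/2.$$

There are $b-a<\min(m-a,b)$ such indices. Their total contribution is therefore smaller in absolute value than $aL+(m-b)R$. Hence $\gamma_{\mathbf k}>0$. ∎

**Example.** Take $m=2$, $g=1$, $\mu=(3)$ and $\nu=(1,1,1)$. The ten rooted hexagonal tori have in total $6$, $3$ and $11$ vertices meeting $1$, $2$ and $3$ edges. On the right of (3), the single bipartite torus contributes $4\cdot(0,0,2)$. The plane trees with two marked black vertices contribute $(6,3,3)$.
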